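\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\vx}{\bm{x}}
\newcommand{\ve}{\bm{e}}

\begin{document}

\title{Dispersion or Concentration of Retailers:\\ Potential Maximization without Counting Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the Harris--Wilson retail model with two identical zones, the potential function is maximized by an even split of retailers when travel is costly, and by a single retail center when travel is cheap. Osawa, Akamatsu, and Kogure proved this, with an explicit threshold, using earlier theorems on the number and the stability of equilibria. This note gives a short proof that needs neither theorem. The first-order condition determines the potential at an uneven split, and the convexity of a power function shows that a single center does better. A separate argument shows that the selection of a single center is governed by one threshold for any number of zones with a common operating cost.
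\end{abstract}

\medskip
\noindent\textbf{Keywords:} Harris--Wilson model; potential game; equilibrium selection; convexity.

\medskip
\noindent\textbf{JEL Classification:} C62, C72, R12

\section{Introduction}

Shoppers like large retail centers, but they also like short trips. The first preference draws shops together and the second spreads them out. The model of \citet{HW} (HW) captures this tension by combining gravity-type shopping flows with free entry of retailers. When the advantage of size is strong, the model has several locally stable equilibria, so a prediction requires a rule for choosing among them.

\citet{OAK} (OAK) observe that the HW model is a potential game and propose to choose the global maximizers of its potential. Their main analytical result, Proposition~3 of their paper, solves this problem for a symmetric two-zone city. Dispersion is chosen if the ease of travel lies below an explicit threshold, and concentration if it lies above. Their findings for two-dimensional cities are numerical.

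The threshold itself comes from comparing two values of the potential. The difficulty is to show that no uneven split of retailers does better than both. OAK resolve it by invoking a classification of all equilibria and their stability.

This note shows that no classification is needed. One combination of the first-order conditions eliminates the travel cost, and what remains is an instance of the definition of convexity. The resulting proof uses no outside results beyond elementary calculus and covers the entire parameter range. As a supplement, we prove the existence of a single threshold in asymmetric cities, which OAK observed in a numerical example.

\section{Related literature}

A maximization formulation of the model already appears in \citet{HW}. The reading of the maximand as a potential in the sense of \citet{S01} is due to OAK. They justify the focus on global maximizers by stochastic stability \citep[Section~12.2]{S10}. We take this selection criterion as given.

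The closest argument to ours is OAK's own proof, which rests on two earlier theorems. It uses Theorem~3 of \citet{RVb} to count the interior equilibria of the two-zone city, and Theorem~5 of \citet{RVa} to conclude that the asymmetric ones are unstable. The correspondence between stability and local maximization then removes these equilibria from consideration. The proof also examines the second derivative at the even split, and compares the potential at the remaining candidates. We keep this last comparison and replace the rest.

The function that arises with two zones has also been studied in the theory of inequalities. For $p>2$ and $x\in[0,1]$, \citet[Section~3]{CFIL} show that $(x(1-x))^{p/2}$ is a strictly convex function of $x^p+(1-x)^p$. This would also rule out uneven splits. Its proof takes a hyperbolic substitution, a second derivative, and an auxiliary inequality for $\tanh$. Moreover, at the threshold the two-zone result amounts to the known inequality
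\[
(x+y)^p\ge x^p+y^p+(2^p-2)(xy)^{p/2}\qquad (x,y\ge 0,\ p>2),
\]
which we recall from \citet{J}. We claim no novelty for this inequality, and we use neither result.

\section{The model}

There are $K\ge2$ zones. Zone $j$ has demand $Q_j>0$, and $Q=\sum_jQ_j$. A trip from $j$ to $i$ costs $t_{ji}$, where $t_{jj}=0$ and $t_{ji}>0$ for $i\ne j$. Zone $i$ hosts a mass $x_i\ge0$ of retailers, each of whom pays an operating cost $\kappa_i>0$ and earns
\begin{equation}
\pi_i(\vx)=\sum_j Q_j\frac{x_i^{\alpha-1}e^{-\beta t_{ji}}}{\sum_k x_k^\alpha e^{-\beta t_{jk}}}-\kappa_i .
\end{equation}
The parameter $\alpha>1$ measures the advantage of size, and $\beta>0$ the aversion to distance. A \emph{spatial equilibrium} is a nonzero $\vx\ge\bm 0$ with $\pi_i(\vx)\le0$ and $x_i\pi_i(\vx)=0$ for every $i$.

The profits are the partial derivatives of the \emph{potential}
\begin{equation}\label{eq:f}
f(\vx)=\frac1\alpha\sum_jQ_j\log\Big(\sum_kx_k^\alpha e^{-\beta t_{jk}}\Big)-\sum_i\kappa_ix_i .
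\end{equation}
As in OAK, a \emph{global potential maximizer} is a maximizer of $f$ on
\[
\X=\Big\{\vx\ge\bm 0:\ \sum_i\kappa_ix_i=Q\Big\}.
\]
One exists because $f$ is continuous on this compact set. The $i$th vertex of $\X$ is called \emph{full concentration} in zone $i$.

\begin{remark}\label{rem:norm}
Suppose that $\kappa_i=\kappa$ for all $i$. Then $f((Q/\kappa)\vx)=Q\tilde f(\vx)+Q\log(Q/\kappa)$, where $\tilde f$ is the potential for demands $Q_j/Q$ and unit operating costs. In this case we may therefore take $Q=\kappa=1$, so that $\X$ is the unit simplex.
\end{remark}

\section{The two-zone city}

\subsection{Potential maximization}

Let $K=2$, $t_{12}=t_{21}=1$, $Q_1=Q_2=\frac12$, and $\kappa_1=\kappa_2=1$. Write $\phi=e^{-\beta}\in(0,1)$ for the ease of travel. The following is OAK's Proposition~3, with the boundary case added. All proofs are in Appendix~\ref{app}.

\begin{proposition}\label{prop:main}
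Let $\alpha>1$ and
\[
\phi^{**}=\tfrac12\Big(4^\alpha-2-\sqrt{4^\alpha(4^\alpha-4)}\Big).
\]
Then $\phi^{**}\in(0,1)$, and the global potential maximizers of the symmetric two-zone city are exactly
\begin{enumerate}
\item[(a)] the even split $(\frac12,\frac12)$, if $\phi<\phi^{**}$;
\item[(b)] the full concentrations $(1,0)$ and $(0,1)$, if $\phi>\phi^{**}$;
\item[(c)] all three of these states, if $\phi=\phi^{**}$.
\end{enumerate}
\end{proposition}

The proof exploits the form of the potential. It is an increasing function of a homogeneous expression in which $\phi$ appears only in the coefficient of $(x_1x_2)^\alpha$. Enlarging one center and shrinking the other by the same factor leaves that term unchanged. Differentiating in this direction therefore gives the value of the expression at an uneven equilibrium in terms of $x_1$, $x_2$, and $\alpha$ alone. This value is always below the value at full concentration. It is then irrelevant whether uneven equilibria exist, how many there are, and whether they are stable.

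\subsection{Asymmetries}

OAK's Proposition~4 says that retailers do not all gather in a disadvantaged zone. They compare the two full concentrations separately for three kinds of advantage. For completeness, we record that one such comparison covers any combination of the three.

\begin{proposition}\label{prop:asym}
Let $K=2$. Suppose that $Q_1\ge Q_2$, $\kappa_1\le\kappa_2$, and $t_{21}\le t_{12}$, with at least one inequality strict. Then full concentration in zone $2$ is not a global potential maximizer.
\end{proposition}

\section{A city with many zones}

The formula in Proposition~\ref{prop:main} depends on symmetry, but the existence of a threshold does not. Let $T_i=\sum_jQ_jt_{ji}$ be the total travel cost when everyone shops in zone $i$. Call a zone a \emph{median} if it minimizes $T_i$. The next result is independent of Proposition~\ref{prop:main}.

\begin{proposition}\label{prop:general}
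Suppose that all zones have the same operating cost. There is a threshold $\beta^{**}\in(0,\infty)$, nondecreasing in $\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] If $\beta<\beta^{**}$, the global potential maximizers are exactly the full concentrations in median zones.
\item[(b)] If $\beta>\beta^{**}$, every global potential maximizer has retailers in at least two zones.
\item[(c)] If $K=2$, $t_{12}=t_{21}=1$, and $Q_1>Q_2$, every global potential maximizer has $x_1>x_2$.
\end{enumerate}
\end{proposition}

In the setting of (c), the selected state thus switches exactly once as travel becomes easier, from an interior state with $x_1>x_2>0$ to full concentration in zone $1$. This confirms the pattern that OAK report from a numerical example in their Section~6.3.

\section{Concluding remarks}

Finding the global maximizers of a potential can be much easier than describing all equilibria, since an unwanted candidate only has to be beaten by some other state. In the symmetric two-zone city, full concentration beats every uneven interior equilibrium. With more zones, Proposition~\ref{prop:general} describes the transition to a single center. It does not address the transitions between multicentric patterns that OAK compute on lattices.

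\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $(x,y)$ for $(x_1,x_2)$. On the segment $\X$ we have $x+y=1$, and \eqref{eq:f} reads
\[
f=\frac1{2\alpha}\log\big[(x^\alpha+\phi y^\alpha)(y^\alpha+\phi x^\alpha)\big]-1=\frac1{2\alpha}\log(\phi G)-1,
\]
where
\[
G(x,y)=x^{2\alpha}+y^{2\alpha}+(\phi+\phi^{-1})(xy)^\alpha .
\]
So we maximize $G$, which is symmetric and equals $1$ at both endpoints of $\X$.

Suppose that a maximizer has $x>y>0$. The first-order condition is $G_x=G_y$, and homogeneity gives $xG_x+yG_y=2\alpha G$. Hence $G_x=G_y=2\alpha G$ at this point. The term $(xy)^\alpha$ cancels in $xG_x-yG_y$, so
\begin{equation}\label{eq:value}
(x-y)\,G=\frac{xG_x-yG_y}{2\alpha}=x^{2\alpha}-y^{2\alpha}.
\end{equation}
Since $x^2-y^2=x-y$, we can write $x=\frac yx\cdot y+\frac{x-y}x\cdot1$, a proper convex combination of $y$ and $1$. Applying the strictly convex function $s\mapsto s^{2\alpha-1}$ and multiplying by $x$ gives
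\begin{equation}\label{eq:convex}
x^{2\alpha}<y^{2\alpha}+(x-y).
\end{equation}
By \eqref{eq:value} and \eqref{eq:convex}, $G<1$, which contradicts maximality.

By symmetry, only the endpoints and the midpoint remain. As $\phi$ runs through $(0,1)$, the value $G(\frac12,\frac12)=4^{-\alpha}(2+\phi+\phi^{-1})$ decreases strictly from $\infty$ to $4^{1-\alpha}<1$. It crosses the endpoint value $1$ at the smaller root of $\phi^2-(4^\alpha-2)\phi+1=0$, which is $\phi^{**}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
By \eqref{eq:f},
\[
f(Q/\kappa_1,0)-f(0,Q/\kappa_2)=Q\log\frac{\kappa_2}{\kappa_1}+\frac\beta\alpha\,(Q_1t_{12}-Q_2t_{21})>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Take $Q=\kappa=1$ as in Remark~\ref{rem:norm}. The vertex $\ve_i$ has potential $-\beta T_i/\alpha-1$, so the best vertices are the medians. Fix a median $m$. For $\beta\ge0$ and $\vx\in\X$ not a vertex, put
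\[
D(\vx,\beta)=\alpha\big[f(\vx)-f(\ve_m)\big]=\sum_jQ_j\log\Big(\sum_kx_k^\alpha e^{-\beta t_{jk}}\Big)+\beta T_m .
\]
Let $B$ be the set of $\beta\ge0$ such that $D(\vx,\beta)\le0$ for every such $\vx$. It is closed by continuity in $\beta$.

\emph{A single threshold.} The logarithm of a sum of exponentials is convex, so $D$ is convex in $\beta$. Also $D(\vx,0)=\log\sum_kx_k^\alpha<0$. Thus $0\in B$, and $\beta\in B$ implies $D(\vx,\beta')<0$ whenever $0\le\beta'<\beta$. For the uniform distribution $\vx$, keeping only the terms $k=j$ gives $D(\vx,\beta)\ge-\alpha\log K+\beta T_m$. Since $T_m>0$, the set $B$ is bounded. Hence $B=[0,\beta^{**}]$ for a finite $\beta^{**}$, and (a) and (b) follow. As $D$ is nonincreasing in $\alpha$, the threshold is nondecreasing in $\alpha$.

\emph{Positivity of the threshold.} Let $\tau=\max_{j,k}t_{jk}$ and choose $\beta>0$ with $e^{\beta\tau}=2^{\alpha-1}$. Given $\vx\in\X$, let $x_i$ be a largest coordinate. For $k\ne i$ we have $x_k\le\frac12$, so $e^{\beta\tau}x_k^\alpha\le x_k$. Therefore
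\[
\alpha\big[f(\vx)-f(\ve_i)\big]=\sum_jQ_j\log\Big(x_i^\alpha+\sum_{k\ne i}x_k^\alpha e^{\beta(t_{ji}-t_{jk})}\Big)\le\log\sum_kx_k=0 .
\]
Since $f(\ve_i)\le f(\ve_m)$, this $\beta$ belongs to $B$, and $\beta^{**}>0$.

\emph{Part (c).} With $\phi=e^{-\beta}$, the difference
\[
f(x,y)-f(y,x)=\frac{Q_1-Q_2}{\alpha}\log\frac{x^\alpha+\phi y^\alpha}{y^\alpha+\phi x^\alpha}
\]
is negative for $x<y$, so a maximizer has $x\ge y$. At $(\frac12,\frac12)$, the derivative of $f$ in the direction $(1,-1)$ is $2(Q_1-Q_2)(1-\phi)/(1+\phi)>0$. This excludes $x=y$.
\end{proof}

\end{document}
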